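\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\La{\Lambda}
\newcommand\vp{\varphi}
\newcommand\NN{\mathbb{N}_0}
\newcommand\cL{\mathcal{L}}
\newcommand\bM{\mathbf{M}}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{On the spectral differential equations for discrete Sobolev-Laguerre polynomials and their minimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We add to the Laguerre inner product an arbitrary nonzero positive semidefinite form in finitely many derivatives at finitely many real points. The resulting orthogonal polynomials satisfy a spectral differential equation of finite order if and only if $\al\in\NN$ and the origin is the only mass point. We determine all these equations and write each operator explicitly as a sum of elementary symmetric components. We also decide exactly when the order known from earlier constructions is the least possible. For two masses $M,N>0$ on the function and its first derivative, the familiar order $4\al+10$ fails to be minimal for precisely $\lfloor(\al+2)/4\rfloor$ pairs $(M,N)$, where the minimal order is $4\al+6$. Finally, we list all cases with an equation of order four. They involve derivatives of arbitrarily high order.
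\end{abstract}

\section{Introduction}

For $\al>-1$ and $M,N\ge0$, the Sobolev-Laguerre polynomials of R. Koekoek and H. G. Meijer \cite{KM} are orthogonal with respect to
\begin{equation}\label{two}
\frac1{\Gamma(\al+1)}\int_0^\infty f(x)g(x)e^{-x}x^\al dx+Mf(0)g(0)+Nf'(0)g'(0).
\end{equation}
If $\al\in\NN$ and $M,N>0$, they are eigenfunctions of a differential operator of order $4\al+10$, found by J. and R. Koekoek and H. Bavinck \cite{KKB}. C. Markett \cite[Thm.~2.1]{Ma1} decomposed the mass-dependent part of this operator into expressions
\[
e^xx^iD^p\big\{e^{-x}P(x)D^p[x^{\al+i}y(x)]\big\},\qquad D=d/dx,\quad i=0,1,
\]
with explicit polynomials $P$, and deduced its symmetry. That theorem describes one operator for the inner product \eqref{two}. Our purpose is to describe all operators for every inner product
\begin{equation}\label{ip}
\langle f,g\rangle=\frac1{\Gamma(\al+1)}\int_0^\infty f(x)g(x)e^{-x}x^\al dx+\vp(f)^T\bM\,\vp(g).
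\end{equation}
Here $\vp=(\vp_1,\dots,\vp_r)^T$, $r\ge1$, consists of linearly independent \emph{point functionals}, that is, finite real linear combinations of the evaluations $f\mapsto f^{(i)}(\xi)$, $\xi\in\mathbb R$. The real symmetric matrix $\bM$ is positive definite. Any nonzero positive semidefinite mass matrix can be reduced to this form.

Let $y_n$, $n\in\NN$, be the orthogonal polynomials of \eqref{ip}. A \emph{spectral operator} is a nonzero linear differential operator $\cL$ of finite order, independent of $n$, such that
\begin{equation}\label{spec}
\cL y_n=\la(n)y_n,\quad n\in\NN,\qquad \la(0)=0.
\end{equation}
Complex coefficients are allowed, and $\la(0)=0$ only fixes an additive constant. The least order of a spectral operator is denoted by $\rho$.

The closest general results are the following. For $\al\in\NN$ and any mass matrix at the origin, A. J. Dur\'an and M. D. de la Iglesia \cite{DI} constructed a spectral operator whenever the polynomial $\la(n)-\la(n-1)$ is divisible by a certain Casorati determinant. This gives $\rho\le2\nu+2$, where their weighted rank $\nu$ is, in our setting, the number in \eqref{deg} below. P. Iliev \cite{Il}, continuing work of F. A. Gr\"unbaum, L. Haine and E. Horozov \cite{GHH}, had shown that such a divisibility condition describes all operators of the Krall-Laguerre polynomials for generic parameters. He noted that his proofs extend to Sobolev-type polynomials. He also found additional operators for special indefinite weights $e^{-x}+u_0\delta-u_1\delta'$.

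In Section 2 we determine all spectral operators of \eqref{ip}, with no genericity assumption, and give each of them a representation of Markett's type. Section 3 deals with $\rho$. We prove a sharp lower bound and a necessary and sufficient condition for $\rho=2\nu+2$, and we compute $\rho$ for \eqref{two}. For instance,
\[
\al=2,\quad M=\tfrac15,\quad N=\tfrac16\qquad\text{gives}\qquad\rho=14\quad\text{instead of }18.
\]
This is compatible with \cite{KKB}, where the four components of the operator are required to be independent of $M$ and $N$. We then classify the inner products with $\rho=4$, among which $\nu$ is unbounded. For a general exceptional mass matrix, we obtain $\rho$ from finitely many explicit linear conditions rather than from a closed formula. Section 4 extends Markett's symmetry formula to all spectral operators.

The case $N=0$ of \eqref{two} goes back to H. L. Krall \cite{Kr} for $\al=0$ and to J. and R. Koekoek \cite{KK} in general. One mass on a higher derivative was treated by Bavinck \cite{Ba1} and, in symmetric form, by Markett \cite{Ma2}. Eigenvalues are expressed through determinants of reproducing kernels in Bavinck's perturbation method \cite{Ba2}, and our starting point is related to it. Recently, K. Castillo and B. Shapiro \cite{CS} solved the Bochner-Krall problem, and Castillo \cite{Ca} determined, by a finite system of equations, the full operator algebra of families with longer recurrences. Both papers assume a recurrence of fixed length for multiplication by $x$, which is not assumed here.

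\section{Representation of all Sobolev-Laguerre equations}

Write $L_n=L_n^\al$ for the Laguerre polynomials and $\La=\La_\al=-xD^2-(\al+1-x)D$, so that $\La L_n=nL_n$. The number $h(n)=(\al+1)_n/n!$ is both $L_n(0)$ and the squared norm of $L_n$ for the integral in \eqref{ip}. We put
\begin{equation}\label{G}
u(n)=\frac{\vp(L_n)}{h(n)},\qquad G(n)=\bM^{-1}+\sum_{k=0}^{n-1}h(k)u(k)u(k)^T,\qquad \tau(n)=\det\big(\bM G(n)\big).
\end{equation}
Each $G(n)$ is positive definite, and the vectors $u(n)$ span $\mathbb R^r$. Let $\Delta p(z)=p(z+1)-p(z)$ and $\nabla p(z)=p(z)-p(z-1)$. With a sequence $\la$, $\la(0)=0$, we associate
\begin{equation}\label{F}
\mu=\nabla\la,\qquad F(n)=\sum_{k=1}^n\mu(k)G(k)^{-1},\qquad w(n)=F(n)u(n).
\end{equation}
The decisive condition is
\[
\al\in\NN,\quad\text{and }\vp\text{ involves only the point }\xi=0.\tag{H}
\]
Under (H), since $L_n^{(i)}(0)/h(n)=(-n)_i/(\al+1)_i$, the quantities $h,u,G,\tau$ are polynomials, and we regard them as functions of $z\in\mathbb C$. Replacing $\vp,\bM$ by $C\vp,\,C^{-T}\bM C^{-1}$ with a suitable invertible $C$, we assume that the components $u_a$ have degrees $d_1<\dots<d_r$. If $p_a$ is the leading coefficient of $u_a$, then $G_{ab}$ has the leading term $p_ap_bz^{m}/(\al!\,m)$, $m=\al+1+d_a+d_b$. The numbers $1/m=\int_0^1t^{\al+d_a+d_b}dt$ form a positive definite matrix. Hence
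\begin{equation}\label{deg}
\deg\tau=\nu:=\sum_{a=1}^r(\al+1+2d_a),\qquad \big(G(z)^{-1}\big)_{ab}=O\big(z^{-\al-1-d_a-d_b}\big)\quad(z\to\infty),
\end{equation}
and the last order is exact for $a=b$. For a zero $\zeta$ of $\tau$, let $k(\zeta)$ be the least integer $k\ge1$ with $\tau(\zeta-k)\ne0$.

\begin{theorem}\label{main}
\textbf{(i)} The inner product \eqref{ip} has a spectral operator if and only if {\rm(H)} holds.

\noindent\textbf{(ii)} Assume {\rm(H)}. A nonzero sequence $\la$ with $\la(0)=0$ belongs to a spectral operator if and only if it is a polynomial satisfying the following equivalent conditions.
\begin{enumerate}
\item[\rm(a)] The vector $w(n)$ is a polynomial in $n\in\NN$.
\item[\rm(b)] There is a symmetric rational matrix $\Phi$ such that $\nabla\Phi=\mu G^{-1}$ and $\Phi u$ is a polynomial.
\item[\rm(c)] For each zero $\zeta$ of $\tau$, the vector $\sum_{j=0}^{k(\zeta)-1}\mu(z-j)G(z-j)^{-1}u(z)$ has no pole at $z=\zeta$.
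\end{enumerate}
\textbf{(iii)} With $\ell=\deg\la$, this operator has order exactly $2\ell$ and is given by
\begin{equation}\label{rep}
\begin{aligned}
\cL y={}&\sum_{k=1}^{\ell}(-1)^k\gamma_k\,e^xx^{-\al}D^k\big\{e^{-x}x^{\al+k}D^ky\big\}\\
&+\sum_{q=1}^{\ell-\al-1}\frac{(-1)^{\al+q}}{\al!}\,e^xD^{\al+q}\big\{e^{-x}P_q(x)D^{\al+q}[x^\al y]\big\},
\end{aligned}
\end{equation}
where
\begin{equation}\label{coef}
\gamma_k=\frac{\Delta^k\la(0)}{k!},\quad P_q(x)=\sum_{i=0}^{q-1}\Delta^iW_{q-i}(0)\frac{x^i}{i!},\quad
W_s=\Delta^{s-1}u^T\,\Delta^sw-\Delta^su^T\,\Delta^{s-1}w.
\end{equation}
\end{theorem}

A polynomial $\la$ satisfying (a)--(c), and also its difference $\mu$, will be called \emph{admissible}. The admissible $\mu$ form a linear space, which contains all multiples of $\tau$ because $\tau G^{-1}$ is a polynomial. Thus (c) is a finite system of linear equations for $\mu$ modulo $\tau$. Since $W_s=0$ for $s>d_r+1$, each $P_q$ has at most $d_r+1$ terms.

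For \eqref{two} with $M,N>0$, we have $\nu=2\al+4$ and
\begin{equation}\label{G2}
u(z)=\begin{pmatrix}1\\[2pt]-\frac z{\al+1}\end{pmatrix},\qquad
G(z)=\begin{pmatrix}\frac1M+\binom{z+\al}{\al+1}&-\binom{z+\al}{\al+2}\\[4pt]
-\binom{z+\al}{\al+2}&\frac1N+\frac{\al+2}{\al+1}\binom{z+\al}{\al+3}+\frac1{\al+1}\binom{z+\al}{\al+2}\end{pmatrix}.
\end{equation}
The choice $\mu=\tau$ gives, up to sign, the operator of \cite{KKB,Ma1}. Summing the binomial coefficients in \eqref{F}, we find for it
\begin{align*}
W_1(n)&=M+\frac N{(\al+1)^2}\Big[n(n+1)+2M\binom{n+\al+2}{\al+3}\Big],\\
W_2(n)&=\frac N{(\al+1)^2}\Big[2+2M\binom{n+\al+1}{\al+1}+M\binom{n+\al+1}{\al}\Big].
\end{align*}

The proof of Theorem \ref{main} rests on two propositions, neither of which assumes (H). We use the standard formulas \cite[10.12]{HTF}
\begin{equation}\label{lag}
\begin{gathered}
DL_n^\gamma=-L_{n-1}^{\gamma+1},\qquad(1-D)L_n^\gamma=L_n^{\gamma+1}=\sum_{k\le n}L_k^\gamma,\qquad xDL_n^\gamma=nL_n^\gamma-(n+\gamma)L_{n-1}^\gamma,\\
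D[x^\gamma L_n^\gamma]=(n+\gamma)x^{\gamma-1}L_n^{\gamma-1},\qquad D[e^{-x}x^\gamma L_n^\gamma]=(n+1)e^{-x}x^{\gamma-1}L_{n+1}^{\gamma-1},
\end{gathered}
\end{equation}
and their consequence
\begin{equation}\label{Ds}
D^sL_n^\gamma=(-1)^s\sum_{k<n}\binom{n-k-1}{s-1}L_k^\gamma,\qquad s\ge1.
\end{equation}

\begin{proposition}\label{matrix}
Let $\la$ be any sequence with $\la(0)=0$, and let $\cL$ be the linear map on polynomials defined by \eqref{spec}. With $\omega(k,j)=u(k)^Tw(j)-w(k)^Tu(j)$, we have
\begin{equation}\label{act}
\cL L_j=\la(j)L_j-h(j)\sum_{k<j}\omega(k,j)L_k,\qquad \bM\,\vp(\cL L_j)=h(j)w(j).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Pi_n$ be the orthogonal projection, for \eqref{ip}, onto the polynomials of degree less than $n$. Then $\cL=\sum_{n\ge1}\mu(n)(1-\Pi_n)$, as is seen on each $y_j$. For $j\ge n$, put
\[
f=L_j-h(j)\sum_{k<n}u(k)^TG(n)^{-1}u(j)\,L_k.
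\]
By \eqref{G}, $\bM\vp(f)=h(j)G(n)^{-1}u(j)$. It follows that $\langle f,L_k\rangle=0$ for $k<n$, so $f=(1-\Pi_n)L_j$. Now multiply by $\mu(n)$, sum over $1\le n\le j$, and use the symmetry of $F$.
\end{proof}

A spectral operator $\cL=\sum_{i=0}^pa_i(x)D^i$ does not raise degrees. Applying it successively to $1,x,x^2,\dots$ shows that $a_i$ is a polynomial of degree at most $i$. By comparison of leading coefficients, $\la$ is a polynomial. It is not constant, since $\cL\ne0$.

\begin{proposition}\label{aux}
Let $\cL$ be a spectral operator of order $p$.

\noindent\textbf{(i)} There is a polynomial $Q$ in two variables with $h(j)\omega(k,j)=Q(k,j)$ for $k\ge0$, $j>k+p$.

\noindent\textbf{(ii)} If a column $\psi$ of point functionals satisfies $\psi\circ\cL=A\psi$ with a constant matrix $A$, then $\psi=0$.
\end{proposition}

\begin{proof}
(i) The operator $\cL$ is a linear combination of the operators $D^s(xD)^i$ with $i+s\le p$. By \eqref{lag}, $(xD)^iL_j$ is a combination of $L_j,\dots,L_{j-i}$ with coefficients polynomial in $j$. Apply \eqref{Ds} and compare with \eqref{act}.

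(ii) We have $A\psi(y_n)=\la(n)\psi(y_n)$ and $|\la(n)|\to\infty$, so $\psi(y_n)=0$ for large $n$. Each component of $\psi$ is therefore of the form $\langle\,\cdot\,,g\rangle$ with a real polynomial $g$. Evaluate it at $f^2g$, where the real polynomial $f\ne0$ vanishes to sufficiently high order at all points occurring in $\vp$ and $\psi$. This gives $\int_0^\infty f^2g^2e^{-x}x^\al dx=0$, whence $g=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
\emph{Necessity of} (H). Let $\cL$ be a spectral operator. Use Proposition \ref{aux}(i) for $r$ values of $k$ such that the $u(k)$ form a basis. It yields a polynomial vector $g$ and a constant matrix $A$ with
\begin{equation}\label{large}
h(j)w(j)=g(j)+h(j)Au(j)\qquad\text{for large }j.
\end{equation}
Put $\psi=\vp\circ\cL-\bM^{-1}A\vp$. By \eqref{act}, $\psi(L_j)$ is a polynomial in $j$ for large $j$, so $\sum_j\psi(L_j)t^j$ is rational. With $s=t/(1-t)$, the generating function $\sum_jL_j(x)t^j=(1+s)^{\al+1}e^{-xs}$ gives
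\[
\sum_j\psi(L_j)t^j=(1+s)^{\al+1}\sum_\xi R_\xi(s)e^{-\xi s}.
\]
The sum over $\xi$ is finite, and the polynomial vector $R_\xi$ vanishes only if the part of $\psi$ at $\xi$ does. Distinct exponentials are linearly independent over the rational functions. Hence, if $\al\in\NN$, then $R_\xi=0$ for $\xi\ne0$. If $\al\notin\NN$, the branch point $s=-1$ forces all $R_\xi$ to vanish.

Let $\vp^*$ be the part of $\vp$ at the points $\xi\neq0$ in the first case, and $\vp^*=\vp$ in the second. Composition with $\cL$ preserves the point at which a functional is located, so $\vp^*\circ\cL=\bM^{-1}A\vp^*$. By Proposition \ref{aux}(ii), $\vp^*=0$. This proves (H).

\emph{Necessity of} (a). For each fixed $k\ge0$, Proposition \ref{aux}(i) and \eqref{large} give
\[
h(j)u(j)^Tw(k)=u(k)^T\big[g(j)+h(j)Au(j)\big]-Q(k,j)
\]
for large $j$. Both sides are polynomials in $j$, so this holds for all $j$. Choosing $r$ fixed values $j\in\NN$ for which the $u(j)$ form a basis, we see that $w(k)$ is a polynomial in $k$.

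\emph{Equivalence of} (a) \emph{and} (b). Put $Y=FG-\la I$. From \eqref{G} and \eqref{F},
\begin{equation}\label{Y}
F(n)G(n)=\la(n)I+Y(n),\qquad F(n)G(n+1)=\la(n)I+Y(n+1),\qquad\Delta Y=h\,wu^T.
\end{equation}
Under (a), $Y$ is a polynomial. Then $F$ is rational, and $\Phi=F$ satisfies (b). Conversely, a matrix $\Phi$ as in (b) has no pole in $\NN$, since the largest such pole $n$ would produce a pole of $\mu G^{-1}$ at $n+1$. Hence $F=\Phi-\Phi(0)$, and (a) follows. We record from \eqref{Y} that
\begin{equation}\label{poles}
\text{every pole of $F$ is a common zero of $\tau(z)$ and $\tau(z+1)$.}
\end{equation}

\emph{Equivalence with} (c). For a zero $\zeta$ of $\tau$, let $\Phi_\zeta(z)=\sum_{j=0}^{k(\zeta)-1}\mu(z-j)G(z-j)^{-1}$. For all other $\zeta$, let $\Phi_\zeta=0$. Under (a), we have $\Phi_\zeta(z)=F(z)-F(z-k(\zeta))$, and the last term has no pole at $\zeta$ by \eqref{poles}. This gives (c).

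Conversely, assume (c). For a zero $\zeta$ we have $\Phi_\zeta(z)=\Phi_{\zeta-1}(z-1)+\mu(z)G(z)^{-1}$, and thus
\[
\Phi_\zeta(z)G(z+1)=\Phi_{\zeta-1}(z-1)G(z)+\mu(z)I+h(z)\Phi_\zeta(z)u(z)u(z)^T.
\]
By induction on $k(\zeta)$, the left side has no pole at $\zeta$. In particular, $\Phi_\zeta$ has none there if $\tau(\zeta+1)\ne0$. Let $\Psi$ be the sum, over all zeros $\zeta$, of the principal part of $\Phi_\zeta$ at $\zeta$. Then neither $\Psi u$ nor $\nabla\Psi-\mu G^{-1}$ has a pole. Adding a suitable symmetric polynomial matrix to $\Psi$ gives (b).

\emph{The representation.} Assume (H), and let $\la$ be admissible. Let $X(u,w)$ be the map $L_j\mapsto-\sum_{k<j}\omega(k,j)L_k$, defined in the same way for any two polynomial vectors. By \eqref{act}, $\cL=\la(\La)+X(u,w)h(\La)$. We claim that
\begin{equation}\label{rec}
X(u,w)=(1-D)\big[W_1(\La)+X(\Delta u,\Delta w)\big]D.
\end{equation}
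Indeed, apply the right side to $L_j$. By \eqref{lag}, the coefficient of $-L_k$, $k<j$, is
\begin{multline*}
\sum_{m=k}^{j-1}\Big(W_1(m)-\sum_{n=k}^{m-1}\big[\Delta u(n)^T\Delta w(m)-\Delta w(n)^T\Delta u(m)\big]\Big)\\
=\sum_{m=k}^{j-1}\big[u(k)^T\Delta w(m)-w(k)^T\Delta u(m)\big]=\omega(k,j).
\end{multline*}
Iterating \eqref{rec} until the differences of $u$ vanish, we obtain
\begin{equation}\label{short}
\cL=\la(\La)+\sum_{s=1}^{d_r+1}(1-D)^sW_s(\La)D^sh(\La).
\end{equation}
This is a differential operator of finite order. So (ii) is proved, and the choice $\mu=\tau$ completes (i).

Write $[z]_i=z(z-1)\cdots(z-i+1)$, and note that $(1-D)^iy=(-1)^ie^xD^i[e^{-x}y]$. The operator identities
\[
[\La]_k=x^{-\al}(1-D)^kx^{\al+k}D^k,\qquad h(\La)=\frac1{\al!}(1-D)^\al D^\al x^\al,\qquad\La(1-D)^\al=(1-D)^\al\La_0
\]
are verified on Laguerre polynomials by \eqref{lag}. Together with the first one for $\al=0$, they give
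\[
(1-D)^s[\La]_iD^sh(\La)=\frac1{\al!}(1-D)^{\al+s+i}x^iD^{\al+s+i}x^\al.
\]
Expanding $\la$ and $W_s$ in \eqref{short} into Newton series and putting $q=s+i$ yields \eqref{rep}, apart from the upper limit for $q$.

\emph{The order.} Let $\widetilde F$ be $F$ minus the constant term of its Laurent expansion at infinity, and put $\widetilde w=\widetilde Fu$. Since that constant is symmetric, $\widetilde w$ gives the same $\omega$ and $W_s$ as $w$. If an entry of $\widetilde F$ has leading power $z^m$, then $m\ne0$ and its difference has leading power $z^{m-1}$. Hence \eqref{deg} implies
\begin{equation}\label{degw}
\deg\widetilde w_a\le\ell-\al-1-d_a,\qquad\ell\ne\al+1+2d_a\qquad(1\le a\le r).
\end{equation}
Therefore $\deg W_s\le\ell-\al-2s$, and $P_q=0$ for $q>\ell-\al-1$. The second sum in \eqref{rep} has order at most $2\ell-2$, while the first has order $2\ell$.
\end{proof}

\section{Minimal order of the Sobolev-Laguerre equation}

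From now on we assume (H).

\begin{theorem}\label{min}
\textbf{(i)} We have $2\al+2+2\max(d_1,1)\le\rho\le2\nu+2$. For all $\al,d_1\in\NN$, the lower bound is attained by some inner product \eqref{ip}.

\noindent\textbf{(ii)} The equality $\rho=2\nu+2$ holds if and only if $\tau(z)$ and $\tau(z+1)$ have no common zero. In that case the admissible $\mu$ are exactly the multiples of $\tau$. For fixed $\al$ and $\vp$, this case occurs for all $\bM$ outside a proper algebraic set.

\noindent\textbf{(iii)} If all zeros of $\tau$ are simple, then $\la$ is admissible if and only if $\la(\zeta)=\la(\zeta-k(\zeta))$ for each zero $\zeta$ of $\tau$ with $\tau(\zeta+1)\ne0$.
\end{theorem}

For the inner product \eqref{two}, the exceptional cases can be listed completely.

\begin{theorem}\label{MN}
Consider \eqref{two} with $\al\in\NN$, $M\ge0$ and $N>0$. For $1\le k\le\lfloor(\al+2)/4\rfloor$, define $t_k>0$ and $M_k,N_k$ by
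\[
\sum_{j=1}^{\al+1}\arctan\frac{2t_k}{2j+1}=(2k-1)\pi,\qquad M_k=\frac{(\al+2)!}{|(\frac32+it_k)_{\al+1}|},\qquad N_k=\frac{(\al+1)(\al+3)M_k}{t_k^2+\frac14}.
\]
These pairs are distinct, and
\[
\rho=\begin{cases}2\al+8,&M=0,\\4\al+6,&(M,N)=(M_k,N_k)\text{ for some }k,\\4\al+10,&\text{otherwise.}\end{cases}
\]
The spectral operator of order $\rho$ is unique up to a factor. At an exceptional pair it is \eqref{rep} with
\begin{equation}\label{mu}
\mu(z)=\tau(z)\,\frac{(z-1)(z-2)+(\al+3)^2M/N}{\delta(z)\delta(z-1)},\qquad\delta(z)=z(z-1)+(\al+1)(\al+3)\frac MN.
\end{equation}
\end{theorem}

There is no exceptional pair for $\al=0,1$. For $\al=2$ we get $t_1^2=71/4$ and $(M,N)=(\frac15,\frac16)$. For $\al=3$ we get $t_1^2=31/4$ and $(M,N)=(\frac37,\frac97)$. In the case $\al=2$, after rescaling,
\[
\mu(n)=(n^2-3n+32)(n^4+12n^3+29n^2+198n+720),
\]
and the operator of order $14$ is \eqref{rep} with
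\begin{gather*}
(\gamma_1,\dots,\gamma_7)=(28800,\ 5760,\ 1920,\ 420,\ 60,\ 5,\ \tfrac17),\\
P_1=4800,\qquad P_2=480x+1200,\qquad P_3=192x^2+240x,\qquad P_4=16x^3.
\end{gather*}
As a check, $y_1=x-\frac52$ and $y_2=x^2-\frac{45}7x+\frac{85}{14}$ have the eigenvalues $28800$ and $69120$.

With more derivatives in the inner product, the reduction of the order can be arbitrarily large. Let $B_m$ denote the Bernoulli polynomials.

\begin{theorem}\label{four}
A spectral operator of order four exists if and only if $\al=0$ and, for some $d\in\NN$ and $c\in\mathbb R$, the inner product can be written as \eqref{ip} with
\begin{equation}\label{bern}
\vp(f)=\big(((\La+c)^if)(0)\big)_{i\in S},\qquad\bM^{-1}=H(c):=\Big(\frac{B_{i+j+1}(c)}{i+j+1}\Big)_{i,j\in S},
\end{equation}
where $S=\{d,d-2,\dots\}\cap\NN$. For every $d$, the matrix $H(c)$ is positive definite for all sufficiently large $c$. The equation is
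\begin{equation}\label{ode4}
(x^2e^{-x}y_n'')''-\big([(2c+1)x+(d+1)(d+2)]e^{-x}y_n'\big)'=n(n+2c)e^{-x}y_n.
\end{equation}
\end{theorem}

Here $\rho=4$, whereas $2\nu+2=(d+1)(d+2)+2$. The case $d=0$ is Krall's Laguerre-type equation \cite{Kr}. We prepare the proofs by examining the common zeros of $\tau(z)$ and $\tau(z+1)$.

\begin{proposition}\label{common}
We have $\tau(\zeta)=\tau(\zeta+1)=0$ if and only if some $e\in\mathbb C^r\setminus\{0\}$ satisfies $G(\zeta)e=0$ and $u(\zeta)^Te=0$. In that case $\adj G(\zeta)$ and $\adj G(\zeta+1)$ are multiples of $ee^T$. If $\sigma\adj G(\zeta)+\sigma'\adj G(\zeta+1)=0$, then
\begin{equation}\label{extra}
\mu(z)=\tau(z)\Big[\frac\sigma{z-\zeta}+\frac{\sigma'}{z-\zeta-1}\Big]
\end{equation}
is admissible.
\end{proposition}

\begin{proof}
Since $\Delta G=huu^T$, such a vector $e$ is also annihilated by $G(\zeta+1)$. Conversely, let $G(\zeta)e=G(\zeta+1)e'=0$ with $e,e'\ne0$. Then
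\[
0=e'^T\Delta G(\zeta)e=h(\zeta)\big(u(\zeta)^Te\big)\big(u(\zeta)^Te'\big).
\]
At the zeros $-1,\dots,-\al$ of $h$ we have $G=G(0)=\bM^{-1}$, so $h(\zeta)\ne0$. Thus $e$ or $e'$ has the required properties. The adjugate of a symmetric matrix with null vector $e$ is a multiple of $ee^T$.

Finally, $G^{-1}=\det\bM\cdot\adj G/\tau$. For \eqref{extra}, the matrix $\mu G^{-1}$ therefore differs by a symmetric polynomial from $\nabla\Psi$, where $\Psi(z)=\sigma\det\bM\cdot\adj G(\zeta)/(z-\zeta)$. As $\Psi u$ is a polynomial, condition (b) holds.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{min}}]
\textbf{(i)} The upper bound comes from $\mu=\tau$. If $\ell<\al+1+d_1$, then $\widetilde w=0$ by \eqref{degw}, so $w=Au$ with a constant matrix $A$. By \eqref{act} this contradicts Proposition \ref{aux}(ii). For $d_1=0$, \eqref{degw} also excludes $\ell=\al+1$. This proves the lower bound.

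For $\vp(f)=f(0)$ the two bounds coincide. Now let $r=1$ and $d=d_1\ge1$. Take $\vp(f)=(u(\La)f)(0)$, where $u(z)=\prod_{j=0}^{d-1}(z-z_j)$ has real zeros, and let $K(n)=\sum_{k<n}h(k)u(k)^2$. Consider the map $(z_j)_j\mapsto(K(z_j))_j$ near the point $z_j=j$. It vanishes at this point. Its Jacobian there is $\operatorname{diag}(K'(j))$, because each $K(j)$ vanishes to second order in the parameters.

At this point $K$ vanishes at $-\al,\dots,d$, and $\Delta K'=(hu^2)'$ gives $K'(0)=\dots=K'(d)$. If these values were zero, $K$ would have $\al+2d+2$ zeros counted with multiplicity, which exceeds its degree. So the Jacobian is invertible. For every large mass $\bM$ there are thus distinct real $z_j$ with $K(z_j)=-1/\bM$, that is, $u$ divides $G$. Since $\Delta G=hu^2$, also $u(z-1)$ divides $G(z)$. Hence $\mu=G\,\nabla(1/u)$ is a polynomial of degree $\al+d$, and it satisfies (b) with $\Phi=1/u$.

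\textbf{(ii)} If there is no common zero and $\mu$ is admissible, then $F$ and $\mu G^{-1}$ are polynomials by \eqref{poles}. So is
\[
\mu(z)\tau(z+1)/\tau(z)=\mu(z)\big[1+h(z)u(z)^TG(z)^{-1}u(z)\big],
\]
and hence $\tau$ divides $\mu$. If there is a common zero, Proposition \ref{common} provides an admissible $\mu\ne0$ of degree less than $\nu$, so that $\rho\le2\nu$.

The resultant of $\tau(z)$ and $\tau(z+1)$ is a polynomial in the entries of $\bM$. We show by induction on $r$ that it is nonzero for some diagonal $\bM$, starting from $\tau=1$ for $r=0$. If $\varepsilon$ is the last diagonal entry, then $\tau=\tau_0+\varepsilon\tau_1$. Here $\tau_0$ belongs to the first $r-1$ functionals, and $\deg\tau_1=\deg\tau_0+m$ with $m=\al+1+2d_r$. As $\varepsilon\to0$, all but $m$ zeros of $\tau$ tend to those of $\tau_0$. The others are asymptotic to the $m$ roots of $z^m=C/\varepsilon$ for a constant $C\ne0$. So if no two zeros of $\tau_0$ differ by $1$, the same holds for $\tau$ when $\varepsilon$ is small.

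\textbf{(iii)} At a simple zero $\eta$ of $\tau$, the kernel of $G(\eta)$ is spanned by one vector $e$, and $G^{-1}$ has the residue $ee^T/(e^TG'(\eta)e)$. Consider a maximal string of zeros $\eta=\zeta-k(\zeta)+1,\dots,\zeta$. By Proposition \ref{common}, the same $e$ serves along the string, and $u(\eta)^Te=0$ precisely for $\eta\ne\zeta$. Differentiating $\Delta(e^TGe)=h\,(u^Te)^2$ shows that all these residues are equal. So (c) is automatic at $\eta\ne\zeta$, while at $\zeta$ it says $\sum_{j=0}^{k(\zeta)-1}\mu(\zeta-j)=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{MN}}]
If $M=0$, then $r=1$, $\nu=\al+3$, and $u$ vanishes only at $0$, where $\tau=1$. Proposition \ref{common} and Theorem \ref{min}(ii) settle this case.

Let $M>0$. The solutions of $u(z)^Te=0$ are the multiples of $e(z)=(z,\al+1)^T$. From \eqref{G2},
\begin{equation}\label{Ge}
G(z)e(z)=\Big(z\chi(z),\ \frac{\delta(z)/M-z(z-1)\chi(z)}{\al+3}\Big)^T,\qquad\chi(z)=\frac1M+\frac{(z+1)_{\al+1}}{(\al+2)!}.
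\end{equation}
As $\delta(0)\ne0$, the common zeros of $\tau(z)$ and $\tau(z+1)$ are those of $\chi$ and $\delta$. Real zeros of $\delta$ lie in $(0,1)$, where $\chi>0$. So common zeros exist precisely if, for some $t>0$,
\[
t^2+\tfrac14=(\al+1)(\al+3)M/N,\qquad(\tfrac32+it)_{\al+1}=-(\al+2)!/M.
\]
They are then $\zeta=\frac12+it$ and $\bar\zeta$. As $t$ runs through $(0,\infty)$, the argument of $(\frac32+it)_{\al+1}$ increases strictly through $(0,(\al+1)\pi/2)$, and its modulus increases strictly. This gives exactly the stated distinct pairs. For all other pairs, Theorem \ref{min}(ii) applies.

Now take an exceptional pair. From $\chi(\zeta)=0$ we get
\[
G_{11}(\zeta+1)=-\frac{\al+1}M,\qquad G_{11}(\zeta)=-\frac{\al+1}M\cdot\frac{\zeta-1}{\zeta+\al+1}.
\]
These are the lower right entries of the two adjugates. So Proposition \ref{common} applies with $\sigma=\zeta+\al+1$ and $\sigma'=1-\zeta$, and shows that
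\[
\mu_\zeta(z)=\tau(z)\Big[\frac{z+\al+1}{z-\zeta}-\frac{z-2}{z-1-\zeta}\Big]
\]
is admissible, as is $\mu_{\bar\zeta}$. The degree of $\mu_\zeta$ is $\nu-1$. The combination $(\mu_\zeta-\mu_{\bar\zeta})/((\al+1)(\zeta-\bar\zeta))$ is the polynomial \eqref{mu}, of degree $\nu-2=2\al+2$. It gives the order $4\al+6$.

It remains to show that the admissible $\mu$ of degree less than $\nu$ form a space of dimension at most two. Put $f=F_{22}/(\al+1)^2$. Since $F$ is symmetric and $Fu$ is a polynomial, $F-fee^T$ is a polynomial. By \eqref{Y}, so is $fGe$, and by \eqref{Ge}, so is $f\delta$. Thus $\mu\mapsto f\delta\bmod\delta$ is a linear map into a two-dimensional space.

If $\mu$ lies in its kernel, then $F$ is a polynomial, so $\tau$ divides every entry of $\mu\adj G$. The entries of $G$ have no common zero, because $G_{12}$ vanishes only at $-\al,\dots,1$, where $G$ is positive definite. Hence $\tau$ divides $\mu$, and $\mu=0$.
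\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{four}}]
By Theorem \ref{min}(i), order four requires $\al=0$ and $d_1\le1$. After making $\la$ monic and taking the real part of $\cL$, we have $\la=t^2-c^2$, where $t=z+c$ and $c\in\mathbb R$. For this $\la$, condition (b) holds if and only if there are a polynomial vector $v$ and a polynomial matrix $Y$ with
\begin{equation}\label{sys}
\Delta Y=vu^T,\qquad Gv=(t^2I+Y^T)u,\qquad GY=Y^TG.
\end{equation}
Indeed, given $\Phi$, take $v=\Phi u$ and $Y=\Phi G-t^2I$, and use \eqref{Y}. Conversely, \eqref{sys} implies that $\Phi=(t^2I+Y)G^{-1}$ is symmetric, that $\Phi u=v$, and that $\Phi(z)G(z+1)=t^2I+Y(z+1)$. The last relation gives $\nabla\Phi=\mu G^{-1}$.

\emph{Determination of $u$ and $v$.} Suppose that $\la$ is admissible, and take $v=\widetilde w$. By \eqref{degw}, $\deg v_a\le1-d_a$, so $\omega(k,j)=\kappa(j-k)$ for a constant $\kappa$. At $z=n$,
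\[
t^2u=Gv-Y^Tu=\kappa\sum_{k<n}(n-k)u(k)+G(0)v(n)-Y(0)^Tu(n).
\]
Let $U$ be the span of the $u_a$, and put $Tp=\Delta\nabla(t^2p)-\kappa p$. Applying $\Delta\nabla$ to the last identity gives $TU\subset\Delta\nabla U$. Since $Tt^i=((i+1)(i+2)-\kappa)t^i+\text{lower terms}$, it follows that $\kappa=(d+1)(d+2)$ with $d=d_r$.

Let $U'$ be any space of polynomials of degree at most $d$ with $TU'\subset\Delta\nabla U'$. If a degree $i<d$ occurs in $U'$, so does $i+2$. Hence all degrees in $U'$ have the parity of $d$. The operators $T$ and $\Delta\nabla$ preserve parity in $t$. So the parts of the members of $U$ with parity opposite to $d$ form such a space, and must vanish. Since $d_1\le1$, we conclude that $U$ is spanned by the $t^i$, $i\in S$.

We may therefore take $u=(t^i)_{i\in S}$, in increasing order, which is the choice of $\vp$ in \eqref{bern}. Let $e_1$ be the first unit vector. By \eqref{degw} in this basis, and after adding a constant multiple of $e_1e_1^T$ to $\Phi$, we have
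\begin{equation}\label{v}
v=\kappa t\,e_1\quad(d\text{ even}),\qquad v=-\kappa e_1\quad(d\text{ odd}).
\end{equation}

\emph{Determination of $\bM$.} For these $u,v,\kappa$, regard all polynomials as functions of $t$. Since $\Delta H=uu^T$, we have $G=H+C$ with a constant symmetric matrix $C$. Both directions of the theorem follow once we show that \eqref{sys} has a solution $Y$ exactly for $C=0$.

Fix a polynomial matrix $Y_0$ with $\Delta Y_0=vu^T$ whose only nonzero row is the first. The matrix $uu^T$ is even and $vu^T$ is odd. From $B_m(1-t)=(-1)^mB_m(t)$ we get
\[
H(1-t)=-H(t),\qquad Y_0(1-t)=Y_0(t).
\]
The vector $R=Hv-Y_0^Tu$ is unchanged if $H(t),Y_0(t)$ are replaced by $H(t+1),Y_0(t+1)$. Hence $R(-t)=(-1)^dR(t)$. Its component $R_i$ has the leading term $\kappa t^{i+2}/((i+1)(i+2))$. Therefore $R-t^2u=A^Tu$ for a constant matrix $A$, indexed by $S$. For $i<d$, the last nonzero entry in column $i$ of $A$ lies in row $i+2$. So the vectors $A^ke_1$, $k\ge0$, span the whole space.

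The first equation in \eqref{sys} says that $Y=Y_0+A'$ with $A'$ constant. The second then reads $Cv=(A'-A)^Tu$. By parity, this means $Ce_1=0$ and $A'=A$. For $Y=Y_0+A$ we have $u^TY=v^TH-t^2u^T$, so
\[
\Delta(HY)=Hvu^T+uv^TH+(u^Tv-t^2)uu^T
\]
is symmetric. Thus $HY-Y^TH$ is constant. It changes sign under $t\mapsto1-t$ and hence vanishes. Since $CY_0=0$, the third equation in \eqref{sys} reduces to $CA=A^TC$. This holds for $C=0$. Conversely, it makes $\ker C$ an $A$-invariant space containing $e_1$, which forces $C=0$.

Finally, \eqref{v} gives $W_1=\kappa$ and $W_s=0$ for $s>1$, so \eqref{rep} becomes \eqref{ode4}. As $c\to\infty$, the matrix $(c^{-i-j-1}H_{ij}(c))$ tends to the positive definite matrix $(1/(i+j+1))$. So $H(c)$ is positive definite for large $c$.
\end{proof}

\section{Symmetry of the Sobolev-Laguerre differential operators}

The representation \eqref{rep} leads to an explicit symmetric bilinear form for every spectral operator, including the exceptional ones.

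\begin{theorem}
Let $\cL$ be the operator \eqref{rep}. Let $f,g\in C^\infty[0,\infty)$, together with each of their derivatives, have at most polynomial growth. Then
\begin{equation}\label{dir}
\begin{aligned}
\langle\cL f,g\rangle={}&\sum_{k=1}^\ell\frac{\gamma_k}{\al!}\int_0^\infty e^{-x}x^{\al+k}f^{(k)}g^{(k)}dx\\
&+\frac1{\al!^2}\sum_{q=1}^{\ell-\al-1}\int_0^\infty e^{-x}P_q\,D^{\al+q}[x^\al f]\,D^{\al+q}[x^\al g]\,dx
+\sum_{s,t=0}^{d_r}\beta_{st}f^{(s)}(0)g^{(t)}(0),
\end{aligned}
\end{equation}
where $\beta_{st}=\beta_{ts}=(-1)^{s+t}h(s)h(t)\,\Delta^sw(0)^T\Delta^tu(0)$ for $s\le t$. In particular, $\langle\cL f,g\rangle=\langle f,\cL g\rangle$.
\end{theorem}

For \eqref{two} and $\mu=\tau$, the last sum is $N(1+M)f'(0)g'(0)$, in agreement with the boundary term in \cite[(3.19)]{Ma1}.

\begin{proof}
By \eqref{rep} and integration by parts, the two sides of \eqref{dir} differ by a fixed bilinear form in finitely many derivatives of $f$ and $g$ at $0$. It therefore suffices to take $f=L_j$ and $g=L_k$. By \eqref{act},
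\[
\langle\cL L_j,L_k\rangle=\la(j)h(j)\delta_{jk}+h(j)h(k)Z_{u,w}(j,k),\qquad Z_{u,w}(j,k)=w(\min(j,k))^Tu(\max(j,k)).
\]
The first sum in \eqref{dir} equals $\la(j)h(j)\delta_{jk}$. For the other two we use \eqref{Ds} and
\[
D^\al[x^\al L_j]=\al!\,h(j)L_j^0,\quad\int_0^\infty e^{-x}x^iD^iL_n^0\,D^iL_m^0\,dx=[n]_i\delta_{nm},\quad L_j^{(s)}(0)=(-1)^s\frac{h(j)}{h(s)}\binom js.
\]
These two sums then add up to $h(j)h(k)Z^*_{u,w}(j,k)$, where
\begin{align*}
Z^*_{u,w}(j,k)={}&\sum_{s\ge1}\ \sum_{0\le n<\min(j,k)}\binom{j-n-1}{s-1}\binom{k-n-1}{s-1}W_s(n)\\
&+\sum_{s,t\ge0}\binom js\binom kt\Delta^{\min(s,t)}w(0)^T\Delta^{\max(s,t)}u(0).
\end{align*}
We show that $Z=Z^*$ for arbitrary polynomial vectors $u,w$. Both vanish for $u=0$, and by Newton's formula they agree if $j=0$ or $k=0$. Moreover,
\[
\Delta_j\Delta_kZ_{u,w}(j,k)=W_1(j)\delta_{jk}+Z_{\Delta u,\Delta w}(j,k),
\]
as one checks separately for $j\ne k$ and $j=k$. By Pascal's rule, $Z^*$ satisfies the same relation. Induction on the degree of $u$ completes the proof.
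\end{proof}

\end{document}
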